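\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym,chngcntr,hyperref}
\counterwithout{paragraph}{subsubsection}
\counterwithin{paragraph}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\newcommand{\remark}{\medskip\noindent\textbf{Remark: }}
\newcommand{\proof}{\noindent\textbf{Proof.\;}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Undecidability of the recognition problem\\ in mirror symmetry}
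\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No algorithm decides whether a given smooth proper rigid analytic
Calabi-Yau space is an SYZ mirror of a given compact K\"ahler Calabi-Yau
manifold. More precisely, for every Diophantine equation we construct a flat
K\"ahler torus $M$ and a space $X$ such that the solutions correspond
bijectively to the fiber classes of the fibrations of $M$ with mirror $X$.
The same holds for complex analytic mirrors. In contrast, a flat torus has
only finitely many projective rigid analytic mirrors.
\end{abstract}

\section{Introduction}

\paragraph{Background.} According to Strominger, Yau and Zaslow~\cite{SYZ},
a mirror of a Calabi-Yau manifold $M$ is obtained by dualizing a Lagrangian
torus fibration $\pi:M\to B$. Following Kontsevich-Soibelman~\cite{KS} and
Fukaya~\cite{F}, Tu~\cite{Tu} used Floer theory to attach to $\pi$ a rigid
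analytic space $M_0^\vee$ over the Novikov field $\Lambda$, lying over the
smooth locus $B_0\subset B$. The gluing was later treated in detail by
Yuan~\cite{Y}. Abouzaid~\cite{A2} related such spaces to the Fukaya category,
and Groman~\cite{G} has recently given a closed-string construction which
extends across singular fibers.

These constructions start from a fibration. Mirror symmetry, however, is
meant to be a relation between two manifolds, and Tu conjectures that
$M_0^\vee$ is part of \emph{the} mirror of $M$. This raises the
\emph{recognition problem}: given $M$ and $X$, determine whether some
fibration of $M$ has mirror $X$. Experience with abelian varieties, where
mirrors and derived equivalences are controlled by arithmetic
groups~\cite{GLO,O}, suggests that there should be a criterion, at least for
tori.

\paragraph{The present work.} We show that there is no effective criterion,
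even for tori. A \emph{flat Calabi-Yau torus} is a real torus with a constant
symplectic form and a compatible constant complex structure. By an \emph{SYZ
fibration} we mean a Lagrangian torus fibration, with arbitrary singularities,
such that $B_0$ is nonempty and connected and the smooth fibers are nonzero in
rational homology. For an SYZ fibration of a flat torus, Tu's space $M_0^\vee$
has a canonical smooth proper completion with trivial canonical bundle
(Theorem~\ref{thm:completion}). We call it the \emph{mirror} of the fibration.
It equals $M_0^\vee$ if there are no singular fibers.

\begin{theorem}\label{thm:main}
From a polynomial $F\in\Z[t_1,\dots,t_m]$ one can construct a flat Calabi-Yau
torus $M_F$ and pairwise non-isomorphic smooth proper rigid analytic spaces
$X_0,X_1,\dots$ with the following property. For every $k\geq0$ there is a
bijection
\[
\left\{\begin{array}{c}
\text{homology classes, up to sign, of fibers of SYZ}\\
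\text{fibrations of $M_F$ with mirror isomorphic to $X_k$}
\end{array}\right\}
\longleftrightarrow \{t\in\Z^m : |F(t)|=k\}.
\]
Each of these classes is the fiber class of a special Lagrangian fibration
without singular fibers. In particular the recognition problem is undecidable.
\end{theorem}

Undecidability persists when either $M$ or $X$ is held fixed, for a suitable
choice, and when the rigid analytic mirror is replaced by the classical complex
one; see Corollary~\ref{cor:main}. Tu points out that his construction does not
require a polarization of the fibration. The next result shows that this
freedom is what allows the behavior above.

\begin{theorem}\label{thm:finite}
Let $M$ be a flat Calabi-Yau torus. Up to linear symplectomorphisms of $M$,
only finitely many homology classes are fiber classes of SYZ fibrations with
projective mirror. The same holds for fibrations without singular fibers which
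admit a Lagrangian section.
\end{theorem}

\remark The scope of Theorem~\ref{thm:main} should be kept in mind. The
symplectic form of $M_F$ has irrational algebraic periods, and by
Theorem~\ref{thm:finite} all but finitely many of its mirrors are
non-projective. As in~\cite{Tu}, the mirror is a space. The gerbe of~\cite{A2},
which obstructs a Lagrangian section, is not part of the data. We do not decide
the recognition problem for projective or simply connected Calabi-Yau
manifolds, and we treat the compactification question of~\cite{Tu} only for
flat tori.

\remark The proof converts fibrations into submodules of a quiver
representation. That submodules can encode arbitrary varieties is an idea of
Reineke~\cite{R}. Here the isomorphism types of both the submodule and the
quotient must stay constant along the variety, and this requires a different
module. We also use Higman's linearization of polynomials~\cite{H}. The result
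parallels the situation for nilpotent groups, where the epimorphism problem is
undecidable~\cite{Re} although the isomorphism problem is decidable.

\section{Algebraic framework}\label{sec:algebra}

A lattice is a finitely generated free abelian group, and a sublattice is
primitive if the quotient is torsion free. Subscripts $\Q$ and $\R$ denote
extension of scalars.

\paragraph{Period pairings.} A \emph{period pairing} is a bilinear map
$\tau:K\times L\to\R$ of lattices which is nondegenerate over $\R$. A morphism
$\tau\to\tau'$ consists of homomorphisms $b:K\to K'$ and $a:L'\to L$ with
\[ \tau'(b\kappa,\ell')=\tau(\kappa,a\ell'). \]
It is an isogeny if $a$ and $b$ are invertible over $\Q$.

Let $q_j$ be the $j$-th prime, and put
\[ \theta_0=6\cdot 2^{1/3},\qquad \theta_j=2^{1/3}\sqrt{q_j}\quad(j\geq1). \]
These numbers are linearly independent over $\Q$, and
$\theta_0>\theta_1+\theta_2+\theta_3$. In all algorithmic statements, pairings
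and symplectic forms take values in $\bigoplus_j\Z\theta_j$. They are
therefore given by finite lists of integer matrices.

\paragraph{Modules.} A \emph{module} is a lattice $N$ with an ordered list of
endomorphisms $A_1,\dots,A_r$, called its operators. The dual module $N^*$
carries the transposed operators. Set
\[ \Theta_N=\theta_0+\sum_{j=1}^r\theta_jA_j\in\End(N_\R),\qquad
   \tau_N(x,\alpha)=\alpha(\Theta_Nx)\quad(x\in N,\ \alpha\in N^*). \]
We call $N$ nondegenerate if $\Theta_N$ is invertible, so that $\tau_N$ is a
period pairing. This property passes to duals and direct sums.

\begin{lemma}\label{lem:faithful}
Let $N$, $N'$ be nondegenerate modules with the same number of operators. The
morphisms $\tau_N\to\tau_{N'}$ are the pairs $(b,b^t)$ with $b:N\to N'$ a
module homomorphism.
\end{lemma}

\proof In the equation defining a morphism, the coefficient of $\theta_0$ says
$a=b^t$. The coefficient of $\theta_j$ then says $A_j'b=bA_j$. \qed

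\paragraph{Separating a module from its dual.} Let $E_{uv}$ be the $2\times2$
matrix units. Given a module $N$, let $\wt N$ be the lattice $\Z^2\otimes N$
with the operators
\[ E_{11}\otimes1,\quad E_{12}\otimes1,\quad E_{21}\otimes1,\quad
   1\otimes A_1,\ \dots,\ 1\otimes A_r. \]
The first three generate $M_2(\Z)\otimes1$. Hence the submodules of $\wt N$
are the $\wt P$ for submodules $P\subset N$, and every homomorphism
$\wt N\to\wt{N'}$ is $1\otimes f$ for a homomorphism $f:N\to N'$.

\begin{lemma}\label{lem:split}
Let $Q$, $P$ be modules with the same number of operators, and let
$a_1,a_2,a_3$ be the first three operators of $\wt Q\oplus\wt P^*$. Then
$a_1a_2a_3+a_3a_1a_2$ is the projection onto $\wt Q$. Consequently
\[ \wt Q\oplus\wt P^*\cong\wt{Q'}\oplus\wt{P'}{}^*
   \quad\Longleftrightarrow\quad Q\cong Q'\ \text{ and }\ P\cong P', \]
and the same equivalence holds over $\Q$.
\end{lemma}

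\proof On $\wt Q$ the expression is
$E_{11}E_{12}E_{21}+E_{21}E_{11}E_{12}=E_{11}+E_{22}=1$. On $\wt P^*$ it is
$E_{11}E_{21}E_{12}+E_{12}E_{11}E_{21}=0$. Thus every homomorphism respects
the two summands. \qed

\paragraph{Linearization.} We recall Higman's trick in the form we need.

\begin{lemma}\label{lem:higman}
Given $F\in\Z[t_1,\dots,t_m]$, one can compute square integer matrices
$S_0,\dots,S_m$, of some size $d$, such that
\[ S(t):=S_0+\sum_{i=1}^mt_iS_i=U(t)\,\diag(F(t),1,\dots,1)\,U'(t) \]
with $U,U'\in\GL_d(\Z[t_1,\dots,t_m])$. The matrices $S_1,\dots,S_m$ are
linearly independent, and they do not depend on the constant term of $F$.
\end{lemma}

\proof Begin with the $1\times1$ matrix $(F)$. Suppose the $(u,v)$ entry of
the current matrix has a term $g\,t_i$, where $g$ is an integer multiple of a
monomial of positive degree. Delete this term and add a last row and column.
Put $-g$ at the end of row $u$, put $t_i$ at the end of column $v$, put $1$ in
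the new corner, and put zeros in the other new places. If we add $g$ times the
last row to row $u$, and then subtract $t_i$ times the last column from column
$v$, we obtain the direct sum of the previous matrix with $(1)$.

Each such step lowers the sum of $\deg-1$ over all nonconstant terms, so we
reach a matrix with entries of degree at most one. Take its direct sum with the
unipotent matrix of size $m+1$ whose first row is $(1,t_1,\dots,t_m)$ and whose
other rows are those of the identity. This makes $S_1,\dots,S_m$ independent.
The constant term of $F$ stays in the $(1,1)$ entry throughout. \qed

\paragraph{The module of a polynomial.}\label{par:module} Fix $F$ and matrices
as in Lemma~\ref{lem:higman}. Write $S'(t)=\sum_{i\geq1}t_iS_i$. For
$x\in\Z^d$ and $1\leq u\leq d$ put
\[ \sigma_u(x)=\big((S_1x)_u,\dots,(S_mx)_u\big)\in\Z^m,
   \qquad\text{so that}\qquad (S'(t)x)_u=t\cdot\sigma_u(x). \]
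Let $N=N_1\oplus N_2\oplus N_3\oplus N_4$, where
\[ N_1=\Z^d,\qquad N_2=\Z^d\oplus\Z^d,\qquad N_3=\Z^m\oplus\Z,\qquad N_4=\Z. \]
The operators of $N$ are the four projections onto the $N_i$, followed by the
maps below for $1\leq u\leq d$, each extended by zero:
\begin{align*}
\iota&:N_1\to N_2, & x&\mapsto(x,-S_0x),\\
c_u&:N_2\to N_3, & (x,y)&\mapsto(\sigma_u(x),y_u),\\
e_u&:N_2\to N_4, & (x,y)&\mapsto x_u.
\end{align*}
For $t\in\Q^m$ we have the primitive submodule
\[ P_t=0\oplus\{(x,y)\in N_2:y=S'(t)x\}\oplus N_3\oplus N_4. \]
The operators $c_u$ and $e_u$ are designed to single out these submodules by
their isomorphism type.

\begin{lemma}\label{lem:sub}
A primitive submodule $P\subset N$ is isomorphic to $P_0$ if and only if
$P=P_t$ for some $t\in\Z^m$. It is isomorphic to $P_0$ over $\Q$ if and only
if $P=P_t$ for some $t\in\Q^m$. In both cases $t$ is unique.
\end{lemma}

\proof Uniqueness holds because $S_1,\dots,S_m$ are independent. Given $t$,
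consider the maps
\[ (x,0)\mapsto(x,S'(t)x),\qquad (v,w)\mapsto(v,w+t\cdot v),\qquad z\mapsto z \]
in degrees $2$, $3$ and $4$. They commute with the operators, since
$c_u(x,S'(t)x)=(\sigma_u(x),t\cdot\sigma_u(x))$. They give an isomorphism
$P_0\to P_t$ over $\Q$, and over $\Z$ if $t\in\Z^m$.

Conversely, let $f:(P_0)_\Q\to P_\Q$ be an isomorphism. It commutes with the
projections, so $P$ vanishes in degree $1$, and the components $f_3$ and $f_4$
are automorphisms of $(N_3)_\Q$ and $(N_4)_\Q$. Say $f_4$ is multiplication by
$\lambda\neq0$. Commutation with the $e_u$ gives $f_2(x,0)=(\lambda x,Yx)$ for
some matrix $Y$. Define $t\in\Q^m$ by requiring the last coordinate of
$f_3(v,0)$ to be $\lambda\,t\cdot v$. The last coordinate of the equation
$c_uf_2(x,0)=f_3c_u(x,0)$ reads
\[ (Yx)_u=\lambda\,t\cdot\sigma_u(x)=\lambda(S'(t)x)_u. \]
Thus $Y=\lambda S'(t)$, and $P=P_t$ by primitivity. If $f$ maps $P_0$ onto
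$P$, then $\lambda=\pm1$ and $f_3$ is integral, so $t\in\Z^m$. \qed

For a $d\times d$ integer matrix $S$, let $Q(S)$ be the module with $\Z^d$ in
degrees $1$ and $2$, zero in degrees $3$ and $4$, and $\iota=S$. Its list of
operators has the same format as that of $N$. Put
$Q_k=Q(\diag(k,1,\dots,1))$ for $k\geq0$. These modules are pairwise
non-isomorphic, because $|\det\iota|$ is an invariant.

\begin{lemma}\label{lem:quot}
For $t\in\Z^m$ we have $N/P_t\cong Q_{|F(t)|}$. For $t\in\Q^m$, the module
$N/P_t$ is isomorphic to $Q_0$ over $\Q$ if and only if $F(t)=0$.
\end{lemma}

\proof The map $(x,y)\mapsto S'(t)x-y$ identifies the degree $2$ part of
$N/P_t$ with $\Z^d$ in the first case, and with $\Q^d$ after extension of
scalars in the second. It turns $\iota$ into $S'(t)+S_0=S(t)$. Now change
bases in degrees $1$ and $2$ using Lemma~\ref{lem:higman}. \qed

\begin{lemma}\label{lem:nondeg}
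If $R$ is one of $N$, $Q_k$, a primitive submodule of $N$, or the quotient of
$N$ by such a submodule, then $\wt R$ is nondegenerate.
\end{lemma}

\proof We have $\Theta_{\wt R}=\theta_0+E\otimes1+1\otimes D$, where
$E=\theta_1E_{11}+\theta_2E_{12}+\theta_3E_{21}$, and $D$ is a positive
combination of the four projections and of operators raising the degree. The
eigenvalues of $D$ are positive. Those of $E$ have modulus at most
$\theta_1+\theta_2+\theta_3<\theta_0$. So every eigenvalue of $\Theta_{\wt R}$
has positive real part. \qed

\section{Geometric realizations}\label{sec:geometry}

\paragraph{Analytic tori.} A period pairing $\tau:K\times L\to\R$ embeds $K$
as a full lattice $\tau(K)$ in $\Hom(L,\R)$. It defines an integral affine
torus, a rigid analytic space over $\Lambda$, and a complex torus:
\begin{align*}
B(\tau)&=\Hom(L,\R)/\tau(K),\\
X(\tau)&=\Hom(L,\Gm)^{\rm an}\big/\{\ell\mapsto T^{\tau(\kappa,\ell)}:\kappa\in K\},\\
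X_\C(\tau)&=\Hom(L,\C)\big/\big(\Hom(L,\Z)+i\tau(K)\big).
\end{align*}
Here $T$ is the Novikov variable. The space $X(\tau)$ is smooth and proper with
trivial canonical bundle. With the valuation map $\val:X(\tau)\to B(\tau)$, it
is the space attached to $B(\tau)$ in~\cite{KS}. Likewise $X_\C(\tau)$ is the
classical semi-flat complex manifold over $B(\tau)$. The first part of the
next lemma is standard; compare~\cite{BL}.

\begin{lemma}\label{lem:tori}
The spaces $X(\tau)$ and $X(\tau')$ are isomorphic over $\Lambda$,
respectively isogenous, if and only if $\tau$ and $\tau'$ are. If both
pairings take values in $\bigoplus_j\Z\theta_j$, the same holds for
$X_\C(\tau)$ and $X_\C(\tau')$.
\end{lemma}

\proof A morphism of pairings induces homomorphisms of both kinds of tori. We
show that, up to translation, every morphism of tori arises in this way, from
a unique morphism of pairings.

The Berkovich space of a split algebraic torus is contractible, and it is a
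covering space of $X(\tau)$. So a morphism $X(\tau)\to X(\tau')$ lifts to the
algebraic tori. Every invertible analytic function on an algebraic torus is a
constant times a character. After a translation, the lift is therefore the
homomorphism defined by some $a:L'\to L$. It carries periods to periods, which
gives $b:K\to K'$ with $\tau'(b\kappa,\ell')=\tau(\kappa,a\ell')$.

In the complex case choose bases, so that the lattices are $\Z^n+i\tau\Z^n$ and
$\Z^{n'}+i\tau'\Z^{n'}$ for invertible real matrices $\tau,\tau'$. After a
translation, a holomorphic map is given by a complex matrix $f$ with
\[ f=\alpha+i\tau'\gamma,\qquad f\cdot i\tau=\beta+i\tau'\delta \]
for integer matrices $\alpha,\beta,\gamma,\delta$. Hence
$\beta=-\tau'\gamma\tau$ and $\alpha\tau=\tau'\delta$. The entries of
$\tau'\gamma\tau$ lie in $2^{2/3}\Q(\sqrt2,\sqrt3,\sqrt5,\dots)$, and this set
meets $\Q$ only in $0$, since $2^{2/3}$ has degree three. Thus
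$\beta=\gamma=0$, and $\delta$, $\alpha^t$ form a morphism of pairings. \qed

\paragraph{Fibrations of a flat torus.} Let $M=\Gamma_\R/\Gamma$, where
$\Gamma$ has rank $2n$, and let $\omega$ be a constant symplectic form. A
\emph{Lagrangian sublattice} is a primitive sublattice $L\subset\Gamma$ of
rank $n$ on which $\omega$ vanishes. It has the period pairing
\[ \tau^L:(\Gamma/L)\times L\to\R,\qquad\tau^L(\gamma,\ell)=\omega(\gamma,\ell). \]
The translates of $L_\R/L$ are the fibers of a fibration
$\pi_L:M\to B(\tau^L)$. They are special Lagrangian for every flat Calabi-Yau
structure compatible with $\omega$, because their tangent planes are constant.
Their homology class is a generator of $\bigwedge^nL\subset\bigwedge^n\Gamma$.
Up to sign, this class determines $L$ and is determined by it.

\begin{theorem}\label{thm:completion}
Let $\pi$ be an SYZ fibration of $M$, with smooth fiber $\Phi$. Then
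$H_1(\Phi,\Z)$ maps isomorphically onto a Lagrangian sublattice $L$, and
$\pi_2(M,\Phi)=0$. There is an open embedding of integral affine manifolds
$B_0\subset B(\tau^L)$, and
\[ M_0^\vee\cong\val^{-1}(B_0)\subset X(\tau^L). \]
If the smooth fibers have full measure in $M$, then $B_0$ is dense in
$B(\tau^L)$. If there are no singular fibers, then $M_0^\vee\cong X(\tau^L)$.
\end{theorem}

\proof The class of $\Phi$ generates the image of
$\bigwedge^nH_1(\Phi,\Z)$ in $\bigwedge^n\Gamma$. It is nonzero, so
$H_1(\Phi,\Z)\to\Gamma$ is injective. Since $\pi_2(M)=0$, we get
$\pi_2(M,\Phi)=0$. Let $L$ be the saturation of the image. It is Lagrangian
because $[\omega]$ vanishes on $\Phi$. It does not depend on $\Phi$, because
$B_0$ is connected.

Consider the covering $\widehat M=\Gamma_\R/L$ of $M$. A real Lagrangian
complement of $L_\R$ identifies $\widehat M$ with $T^*(L_\R/L)$, the cotangent
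coordinate of a point $v$ being $\omega(v,\cdot)\in\Hom(L,\R)$. Every smooth
fiber lifts to $\widehat M$, and $\Gamma/L$ permutes its lifts simply
transitively. The lifts of all smooth fibers are pairwise disjoint, and they
are parametrized by a covering $\widehat B_0\to B_0$ with group $\Gamma/L$.
Restricting the Liouville form to a lift $\widehat\Phi$ gives a class
\[ \mu(\widehat\Phi)\in H^1(\widehat\Phi,\R)=\Hom(L,\R). \]
Translation by $v\in\Gamma_\R$ adds $\omega(v,\cdot)$ to this class. In
particular some translate of $\widehat\Phi$ is exact.

By the theorems of Abouzaid and Kragh~\cite{A1,K}, a closed connected exact
Lagrangian in the cotangent bundle of a closed manifold projects to the base by
a homotopy equivalence, and any two such Lagrangians have nonzero Floer
cohomology and hence intersect. The first fact shows that $H_1(\Phi,\Z)$ maps
onto $L$. So $\mu:\widehat B_0\to\Hom(L,\R)$ is locally a system of action
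coordinates. The second shows that $\mu$ is injective: two lifts with the same
class become exact after the same translation, so they meet, so they coincide.
As $\mu$ is $\Gamma/L$-equivariant, it descends to an open embedding
$B_0\subset B(\tau^L)$.

Since $\pi_2(M,\Phi)=0$, there are no nonconstant holomorphic disks or spheres.
The fibers therefore have Maslov index zero and are unobstructed, and the
transition functions of~\cite[Section 4]{Tu} have no correction terms. They are
the monomial maps defined by the affine structure of $B_0$, and this identifies
$M_0^\vee$ with $\val^{-1}(B_0)$.

Finally, the affine volumes of $B_0$ and $B(\tau^L)$ equal the symplectic
volumes of $\pi^{-1}(B_0)$ and $M$. This gives the density statement. Without
singular fibers $B_0$ is compact, so it is all of $B(\tau^L)$. \qed

\begin{definition}
The mirror of $\pi$ is $X(\tau^L)$, and its complex mirror is $X_\C(\tau^L)$.
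A space is a (complex) mirror of $M$ if it is isomorphic to the (complex)
mirror of some SYZ fibration of $M$.
\end{definition}

\remark Special Lagrangian fibers are calibrated, so they are always nonzero in
homology. So are the fibers of any Lagrangian torus fibration of $M$ without
singular fibers. In that case the orientation cover of $B$ is a closed affine
manifold with parallel volume and abelian fundamental group, and hence is
complete~\cite{FGH}. Thus $\pi_2(B)=0$, and $\pi_1(\Phi)$ injects into $\Gamma$.

\paragraph{The symplectic torus of a polynomial.} Let $N$ be the module of
paragraph~\ref{par:module}. Put $\Gamma=\wt N\oplus\wt N^*$, and now write
$A_1,\dots,A_r$ for the operators of $\Gamma$. Define
\[ \omega_0\big((x,\alpha),(y,\beta)\big)=\beta(x)-\alpha(y),\qquad
   \omega_j(v,w)=\omega_0(A_jv,w),\qquad
   \omega=\sum_{j=0}^r\theta_j\omega_j. \]
Each $\omega_j$ is skew, since
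$\omega_j((x,\alpha),(y,\beta))=\beta(A_jx)-\alpha(A_jy)$ for $j\geq1$. The
form $\omega=\omega_0(\Theta_\Gamma\,\cdot,\cdot)$ is nondegenerate by
Lemma~\ref{lem:nondeg}. Let $M_F$ be the torus $(\Gamma_\R/\Gamma,\omega)$,
with any compatible constant complex structure.

\begin{lemma}\label{lem:lagr}
The map $P\mapsto L_P=\wt P\oplus\wt P^\perp$, where $\wt P^\perp$ is the
annihilator in $\wt N^*$, is a bijection from the primitive submodules of $N$
to the Lagrangian sublattices of $(\Gamma,\omega)$. The period pairing of $L_P$
is that of the module $\wt{N/P}\oplus\wt P^*$.
\end{lemma}

\proof Let $L\subset\Gamma$ be primitive of half rank. As the $\theta_j$ are
independent over $\Q$, the form $\omega$ vanishes on $L$ exactly when every
$\omega_j$ does. For $j=0$ this says that $L$ is its own $\omega_0$-orthogonal
complement. The remaining conditions then say that $A_jL\subset L$.

By Lemma~\ref{lem:split}, such an $L$ is the direct sum of its intersections
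with $\wt N$ and $\wt N^*$. The first intersection is $\wt P$ for a primitive
submodule $P$. The second lies in $\wt P^\perp$, and equals it by primitivity
and rank. Conversely every $L_P$ satisfies all the conditions.

Since $\omega_0$ is unimodular, $\ell\mapsto\omega_0(\cdot,\ell)$ identifies
$L$ with $(\Gamma/L)^*$. Under this identification $\tau^L$ is the pairing
$\tau_{\Gamma/L}$ of the quotient module. For $L=L_P$ this module is
$\wt{N/P}\oplus\wt P^*$. \qed

\section{Recognition}\label{sec:recognition}

\paragraph{Proof of Theorem~\ref{thm:main}.} Let $\tau_k$ be the pairing of
the module $\wt Q_k\oplus\wt P_0^*$, which is nondegenerate by
Lemma~\ref{lem:nondeg}, and put $X_k=X(\tau_k)$. By
Lemmas~\ref{lem:tori}, \ref{lem:faithful} and~\ref{lem:split}, these spaces
are pairwise non-isomorphic.

By Theorem~\ref{thm:completion} and Lemma~\ref{lem:lagr}, the fiber classes of
SYZ fibrations of $M_F$, up to sign, correspond bijectively to the primitive
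submodules $P\subset N$. Each class is realized by the special Lagrangian
fibration $\pi_{L_P}$. Every SYZ fibration with this fiber class has the mirror
defined by the module $\wt{N/P}\oplus\wt P^*$. By the same three lemmas, this
mirror is isomorphic to $X_k$ if and only if
\begin{equation}\label{eq:criterion}
P\cong P_0\qquad\text{and}\qquad N/P\cong Q_k.
\end{equation}
By Lemma~\ref{lem:sub}, the first condition says that $P=P_t$ for a unique
$t\in\Z^m$. By Lemma~\ref{lem:quot}, the second then says that $|F(t)|=k$.

All the constructions are algorithmic, and $X_0$ is a mirror of $M_F$ exactly
when $F$ has an integer zero. The latter question is undecidable by the theorem
of Davis, Putnam, Robinson and Matiyasevich~\cite{M}. \qed

\remark For $F=t_1$ we may take $d=m=1$, $S_0=0$ and $S_1=1$. Then $N$ has
rank $6$. So there is a flat Calabi-Yau torus of complex dimension $12$ with
infinitely many non-isomorphic mirrors.

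\paragraph{Polarizations.} We now let $(\Gamma,\omega)$ be arbitrary and put
$V=\Gamma_\Q$. Expand $\omega$ in real numbers linearly independent over $\Q$,
with rational skew forms as coefficients. Let $\mathcal W$ be the $\Q$-span of
these forms. Then $\omega\in\mathcal W_\R$, so $\omega$ is a limit of
nondegenerate elements of $\mathcal W$.

For a nondegenerate $\eta\in\mathcal W$, let $\mathcal A\subset\End(V)$ be the
algebra generated by the operators $a$ with
$\eta(a\,\cdot,\cdot)\in\mathcal W$. It does not depend on $\eta$, since the
inverse of an invertible operator is a polynomial in that operator. The
generators are self-adjoint for $\eta$, so $\mathcal A$ is closed under
adjoints. Hence the $\eta$-orthogonal complement of an $\mathcal A$-submodule
is again a submodule. As in Lemma~\ref{lem:lagr}, Lagrangian sublattices
correspond to $\eta$-Lagrangian $\mathcal A$-submodules of $V$.

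The non-archimedean Riemann relations~\cite[Section 2]{BL} state that
$X(\tau^L)$ is projective if and only if there is a homomorphism
$\lambda:\Gamma/L\to L$ such that $\omega(\gamma,\lambda\gamma')$ is symmetric
and positive definite. We call such a $\lambda$ a polarization.

\begin{lemma}\label{lem:semisimple}
If $L$ has a polarization, then $L_\Q$ is a semisimple $\mathcal A$-module.
\end{lemma}

\proof By independence of the coefficients, $\eta'(\gamma,\lambda\gamma')$ is
symmetric for every $\eta'\in\mathcal W$. Choose $\eta$ nondegenerate and so
close to $\omega$ that $\eta(\gamma,\lambda\gamma')$ is positive definite. The
corresponding generators of $\mathcal A$ act on $V/L_\Q$ by operators which are
self-adjoint for this definite form. So every submodule of $V/L_\Q$ has a
complementary submodule. Taking $\eta$-orthogonal complements gives the same
property for $L_\Q$. \qed

\begin{lemma}\label{lem:orbits}
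Let $W\subset V$ be a semisimple submodule on which $\eta$ is nondegenerate,
and let $G$ be the algebraic group of $\mathcal A$-linear isometries of $W$.
Every arithmetic subgroup of $G(\Q)$ has finitely many orbits on the
Lagrangian submodules of $W$.
\end{lemma}

\proof We first work over $\C$, where $W$ remains semisimple. Let $L'$ be a
Lagrangian submodule and $C$ a complementary submodule. Define $h:C\to L'$ by
$\eta(hc,c')=-\frac12\eta(c,c')$ for $c,c'\in C$. This map is
$\mathcal A$-linear, and its graph is a Lagrangian submodule complementary to
$L'$. The form $\eta$ identifies this graph with the dual of $L'$. Therefore
every isomorphism between two Lagrangian submodules extends to an element of
$G(\C)$.

The submodules of $W_\C$ fall into finitely many isomorphism types. These are
distinguished by the traces of elements of $\mathcal A$, which vary
continuously. So $G(\C)$ has finitely many orbits on the projective variety of
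Lagrangian submodules, and all are closed. The same then holds for the identity
component $G^\circ(\C)$. An orbit containing a rational point has the form
$G^\circ/H$, with $H$ a parabolic $\Q$-subgroup. By a theorem of
Borel~\cite[Section 7]{B}, an arithmetic subgroup of $G^\circ(\Q)$ has finitely
many orbits on $(G^\circ/H)(\Q)$. \qed

\paragraph{Proof of Theorem~\ref{thm:finite}.} By
Theorem~\ref{thm:completion} it suffices to count Lagrangian sublattices up to
$\Aut(\Gamma,\omega)$. For the first assertion we may assume that a polarized
one exists. Let $Z\subset V$ be the sum of all simple submodules. By
Lemma~\ref{lem:semisimple}, every polarized $L$ satisfies
\[ Z^\perp\subset L_\Q\subset Z. \]
Choose a submodule $W$ with $Z=Z^\perp\oplus W$. Then $\eta$ is nondegenerate
on $W$, and $L_\Q=Z^\perp\oplus(L_\Q\cap W)$, where $L_\Q\cap W$ is a
Lagrangian submodule of $W$. Let the group $G$ of Lemma~\ref{lem:orbits} act on
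$V=W\oplus W^\perp$, trivially on the second summand. It fixes $Z^\perp$
pointwise. It preserves $\eta$ and commutes with $\mathcal A$, so it preserves
$\omega$. The stabilizer of $\Gamma$ in $G(\Q)$ is an arithmetic subgroup
contained in $\Aut(\Gamma,\omega)$, and Lemma~\ref{lem:orbits} gives the first
assertion.

If a fibration without singular fibers has a Lagrangian section, the
fundamental group of the section is a Lagrangian sublattice $L'$ with
$\Gamma=L\oplus L'$. The involution equal to $1$ on $L$ and $-1$ on $L'$
determines $L$. It belongs to the arithmetic group
\[ \{g\in\GL(\Gamma):g^*\omega=\pm\omega\}, \]
which contains $\Aut(\Gamma,\omega)$ with index at most two. The group of
integer points of a linear algebraic $\Q$-group has finitely many conjugacy
classes of finite subgroups~\cite[Theorem 4.3]{PR}. This gives the second
assertion. \qed

\remark Grunewald and Segal~\cite{GS} give an algorithm deciding whether two
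vectors in a rational representation lie in one orbit of an explicitly given
arithmetic group. For our inputs it decides whether two lattices
$(\Gamma,\omega)$ are isomorphic and, by Lemma~\ref{lem:tori}, whether two
spaces $X(\tau)$ are isomorphic. So the isomorphism problems on the two sides
are decidable, while the mirror relation between them is not.

\paragraph{Consequences.} We close with the sharper forms of undecidability
announced in the introduction.

\begin{corollary}\label{cor:main}
Let $\Sigma\subset\Z_{\geq0}$ be recursively enumerable.
\begin{itemize}
\item[(i)] There are a flat Calabi-Yau torus $M$ and a computable sequence of
pairwise non-isomorphic analytic tori $Y_k$ such that $Y_k$ is a mirror of $M$
if and only if $k\in\Sigma$.
\item[(ii)] There are an analytic torus $X$ and a computable sequence of flat
Calabi-Yau tori $M_k$, all of the same dimension, such that $X$ is a mirror of
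$M_k$ if and only if $k\in\Sigma$.
\item[(iii)] For every $F$, the space $X_0$ is isogenous to a mirror of $M_F$
if and only if $F$ has a rational zero.
\end{itemize}
All three statements, and Theorem~\ref{thm:main}, also hold for complex mirrors.
\end{corollary}

\proof By~\cite{M} there is an integer polynomial $g(k,u)$ such that a
nonnegative integer $k$ lies in $\Sigma$ exactly when $g(k,u)=0$ has an integer
solution $u$. Following Putnam~\cite{P}, put
\[ H=(x+1)\big(1-g(x,u)^2\big)-1,\qquad x=x_1^2+x_2^2+x_3^2+x_4^2. \]
The nonnegative values of $H$ at integer points are precisely the elements of
$\Sigma$.

For (i), take $F=4H+1$, $M=M_F$ and $Y_k=X_{4k+1}$. Reduction modulo $4$ shows
that $|F(t)|=4k+1$ if and only if $H(t)=k$.

For (ii), take $M_k=M_{H-k}$. The modules $P_0$ and $Q_0$ depend only on
$S_1,\dots,S_m$, and these do not depend on the constant term of the
polynomial. So the space $X=X_0$ is the same for all $k$.

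For (iii), the proof of Theorem~\ref{thm:main} shows that the mirror defined by
$P$ is isogenous to $X_0$ exactly when~\eqref{eq:criterion} holds over $\Q$
with $k=0$. By Lemmas~\ref{lem:sub} and~\ref{lem:quot}, this means that $P=P_t$
for a rational zero $t$ of $F$.

The complex versions follow from the second part of Lemma~\ref{lem:tori}. \qed

\remark A negative solution of Hilbert's tenth problem over $\Q$ has been
announced in~\cite{OAI}. Given that result, (iii) shows that the recognition
problem is undecidable up to isogeny as well. Nothing else in this paper
depends on it.

\begin{thebibliography}{99}\small

\bibitem{A1} M. Abouzaid, \emph{Nearby Lagrangians with vanishing Maslov
class}, Invent. Math. 189 (2012).

\bibitem{A2} M. Abouzaid, \emph{Family Floer cohomology and mirror symmetry},
Proceedings of the ICM, Seoul, 2014.

\bibitem{B} A. Borel, \emph{Some finiteness properties of adele groups over
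number fields}, Publ. Math. IH\'ES 16 (1963).

\bibitem{BL} S. Bosch, W. L\"utkebohmert, \emph{Degenerating abelian
varieties}, Topology 30 (1991).

\bibitem{FGH} D. Fried, W. Goldman, M. Hirsch, \emph{Affine manifolds with
nilpotent holonomy}, Comment. Math. Helv. 56 (1981).

\bibitem{F} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian
Floer theory}, Kyoto J. Math. 50 (2010).

\bibitem{GLO} V. Golyshev, V. Lunts, D. Orlov, \emph{Mirror symmetry for
abelian varieties}, J. Algebraic Geom. 10 (2001).

\bibitem{G} Y. Groman, \emph{Closed-string reconstruction of SYZ mirrors},
arXiv:2612.51089.

\bibitem{GS} F. Grunewald, D. Segal, \emph{Some general algorithms. I:
Arithmetic groups}, Ann. of Math. 112 (1980).

\bibitem{H} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc.
46 (1940).

\bibitem{KS} M. Kontsevich, Y. Soibelman, \emph{Homological mirror symmetry and
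torus fibrations}, in Symplectic geometry and mirror symmetry (Seoul, 2000),
World Scientific, 2001.

\bibitem{K} T. Kragh, \emph{Parametrized ring-spectra and the nearby Lagrangian
conjecture}, with an appendix by M. Abouzaid, Geom. Topol. 17 (2013).

\bibitem{M} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers},
preprint, 2026.

\bibitem{O} D. Orlov, \emph{Derived categories of coherent sheaves on abelian
varieties and equivalences between them}, Izv. Math. 66 (2002).

\bibitem{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number
theory}, Academic Press, 1994.

\bibitem{P} H. Putnam, \emph{An unsolvable problem in number theory},
J. Symbolic Logic 25 (1960).

\bibitem{R} M. Reineke, \emph{Every projective variety is a quiver
Grassmannian}, Algebr. Represent. Theory 16 (2013).

\bibitem{Re} V. Remeslennikov, \emph{An algorithmic problem for nilpotent
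groups and rings}, Siberian Math. J. 20 (1979).

\bibitem{SYZ} A. Strominger, S.-T. Yau, E. Zaslow, \emph{Mirror symmetry is
T-duality}, Nuclear Phys. B 479 (1996).

\bibitem{Tu} J. Tu, \emph{On the reconstruction problem in mirror symmetry},
Adv. Math. 256 (2014).

\bibitem{Y} H. Yuan, \emph{Family Floer program and non-archimedean SYZ mirror
construction}, arXiv:2003.06106.

\end{thebibliography}
\end{document}
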